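\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Eth}{E_{\rm th}}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Trapped Resonant Bosons and the Many-Body Efimov Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the negative-energy spectrum of $N\ge4$ identical bosons in a wide harmonic trap, with no adiabatic approximation and no restriction on the correlations. At infinite scattering length the number of states grows as the power $6(N-3)$ of the trap length, with a coefficient fixed by the Efimov trimer energies. A power law also holds at zero angular momentum. These laws replace the logarithmic count proposed for the many-body Efimov effect. Almost every level equals a trimer level plus oscillator quanta, up to an error smaller than any power of the trap frequency. The results follow from a counting theorem valid at all nonpositive energies, thresholds included.
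\end{abstract}

\maketitle

\paragraph*{Introduction.}

Three bosons whose pair interaction is on the verge of binding have infinitely many bound states \cite{efi70,yaf74,sob93}. S\o rensen, Fedorov, and Jensen proposed a counterpart for $N$ trapped bosons \cite{sor02}. From $s$-wave pair correlations and one adiabatic potential they obtained a geometric spectrum with $N_E\approx(\xi/\pi)\ln(b_{\rm t}/37b)$ negative energies. Here $b_{\rm t}$ is the trap length, $b$ is the interaction range, and $\xi\propto N$. The growth of $\xi$ was later revised to $N^{7/6}$ \cite{sor04,sog05}, and the adiabatic approximation was removed in a calculation for $N\le7$ \cite{tho08}. All these works retain only two-body correlations. As noted in \cite{tho08}, the resulting states are at most metastable, and the omitted cluster states are too numerous to compute.

Less is known about the full problem. The arguments against an Efimov effect for $N\ge4$ \cite{ama73,gri13} concern untrapped systems without bound subsystems, whereas a two-body resonance always binds trimers. Numerical studies reach selected levels of a few bosons \cite{ham07,tol10}. A dilute system should behave as an ideal mixture of clusters, as has been proved for the thermodynamics of Coulomb gases \cite{fef85}. At resonance, however, infinitely many thresholds accumulate at zero energy, and an arbitrarily small error in the kinetic energy binds spurious dimers. To our knowledge the asymptotics of $N_E$ has not been established for any $N\ge4$.

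In this letter we prove that, for each $N\ge4$ and $b_{\rm t}/b\to\infty$,
\begin{equation}
N_E=\frac{\sum_j(B_j/\hbar\omega)^{3N-9}}{(N-3)!\,(3N-9)!}
\Big[1+O\Big(\frac{b^2}{b_{\rm t}^2}\Big)\Big],
\label{main}
\end{equation}
where $\omega$ is the trap frequency and $B_j$ are the binding energies of the free trimers. We also locate almost all the individual levels, and we count separately the states of zero angular momentum, the sector studied in \cite{sor02,tho08}.

\paragraph*{Theory.}

We set $\hbar=m=b=1$, so that $\omega=(b/b_{\rm t})^2$, and assume $\Lambda\equiv\ln(1/\omega)\ge1$. With the center of mass removed, the configurations form the space $X=\{\sum_i\vec r_i=0\}$, whose norm is the hyperradius $\rho$. The hamiltonian is
\begin{equation}
H=-\tfrac12\Delta+\tfrac12\omega^2\rho^2+\sum_{i<j}V(r_{ij}).
\end{equation}
The potential may have either sign, but obeys $|V(r)|\le v(1+r)^{-2}$. Its tail is $\tau(L)=\sup_{r\ge L}|V(r)|$. We fix an arbitrary $p\ge2$. The letters $C$ and $q$ denote changing constants that depend only on $N$, $v$, and $p$. In particular, they stay bounded as the scattering length passes through infinity.

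A partition $\alpha$ of the particles into $N-k$ clusters has \emph{rank} $k$. It splits $X=X^\alpha\oplus X_\alpha$ into $3k$ internal coordinates $x^\alpha$ and $N-k-1$ Jacobi vectors $x_\alpha$ between the clusters. Let $H_\alpha$ be $H$ with only the interactions inside the clusters. It is the sum of a pure oscillator on $X_\alpha$ and of $H^\alpha+\frac12\omega^2|x^\alpha|^2$, where $H^\alpha$ is the internal hamiltonian without the trap. For rank zero, $H^\alpha=0$. We fix $k$ with $1\le k\le N-2$ and define $n=N-k-1$, $d=3n$, and
\begin{equation}
\Eth=\min_{{\rm rank}\,\beta<k}\ \inf{\rm spec}\,H^\beta\le0 .
\end{equation}
This is the lowest threshold with more than $N-k$ fragments.

We count either all states or only those with angular momentum $J=0$. Accordingly, wave functions on $X$ are invariant under a group $\mathcal G$, which is trivial or $SO(3)$. An element of $\mathcal G$ can bring any $n$ vectors into a fixed subspace of dimension
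\begin{equation}
D_n=\begin{cases}3n&\text{(all states)},\\ \max(n,3n-3)&(J=0).\end{cases}
\end{equation}

Let $\cN(E)$ be the number of bosonic eigenvalues of $H$ below $E$, so that $N_E=\cN(0)$. For $\alpha$ of rank $k$, let $\cN_\alpha(E)$ be the corresponding number for $H_\alpha$, on functions invariant under the permutations that preserve $\alpha$. The count for the ideal mixture is
\begin{equation}
S(E)=\sum_\alpha\cN_\alpha(E),
\end{equation}
with one $\alpha$ of rank $k$ for each list of cluster sizes. Our aim is to compare $\cN$ with $S$ for $E\le\Eth$. By the min-max principle, each count is the number of \emph{negative directions} of the operator minus $E$, i.e.\ the largest dimension of a subspace on which its expectation value is negative.

To describe the clustering of a configuration, join all pairs with $r_{ij}\le r$. Let $\ell_j$ be the smallest $r$ for which the connected components form a partition of rank at least $j$. The $\ell_j$ are invariant under permutations and rotations. Like the $r_{ij}$, they satisfy $|\nabla\ell_j|\le\sqrt2$ and $\ell_j\le\sqrt2\rho$. Keeping $j$ edges of a spanning forest gives a partition $\gamma$ with
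\begin{equation}
{\rm rank}\,\gamma=j,\qquad |x^\gamma|\le C\ell_j .
\label{forest}
\end{equation}

\paragraph*{Local state counts.}

We first divide space into cells of variable size, a standard device in eigenvalue counting \cite{ivr16}. We need two choices of a space $Y$, a length $u$, and an operator $A$:

(a) $Y=X$, $u=1+\ell_k$, and $A$ is $H$ or an $H_\alpha$.

(b) $Y=X^\alpha$ with $1\le{\rm rank}\,\alpha\le k$, $u=1+|x^\alpha|$, $A=H^\alpha$, and $\mathcal G$ is trivial.

For the scales $s=1,2,4,\dots$ choose functions $f_s(u)$ supported in $s/2\le u\le2s$, with $\sum_sf_s^2=1$ and $|f_s'|\le C/s$. Let $\epsilon$ be a small constant depending on $N$. For each $s$, take a maximal set of centers $z_i\in Y$ whose $\mathcal G$-orbits are at least $\epsilon s$ apart. Let $\mu_i$ be the normalized Haar measure of $\{g:|gz_i-z_i|\le\epsilon s\}$, and put
\begin{align}
\phi_i(x)&=\big(3-|x-z_i|/\epsilon s\big)_+,\nonumber\\
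W(x)&=\sum_i\mu_i^{-1}\int\phi_i(gx)^2\,dg .
\end{align}
Each $x$ is within $\epsilon s$ of an orbit, so $W\ge1$. At most $C$ orbits come within $3\epsilon s$ of $x$. Covering that ball by $C$ balls of radius $\epsilon s/2$ shows that $\phi_i(gx)\ne0$ only on a set of measure at most $C\mu_i$. Hence $W\le C$ and $|\nabla W|\le C/s$.

The functions $\eta=f_s(u)\phi_i/\sqrt{\mu_iW}$ therefore satisfy $\sum_\eta\int\eta(gx)^2dg=1$ and $\sum_\eta\int|\nabla\eta|^2(gx)\,dg\le C/u^2$. For invariant $\psi$, the IMS localization formula \cite{cyc87} gives
\begin{equation}
\langle\psi|A|\psi\rangle\ge\sum_\eta\langle\eta\psi|A-C/s^2|\eta\psi\rangle ,
\label{ims}
\end{equation}
also when an invariant potential is added to $A$. We call the support of $\eta$ a \emph{cell}. Its diameter is at most $6\epsilon s$. By eq.~(\ref{ims}), the number of negative directions of $A$ is at most the sum of the numbers for $A-C/s^2$ in the cells.

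Consider a cell whose scale exceeds a large constant. It has a partition $\beta$ of rank below $k$ such that, throughout the cell, $|x^\beta|\le Cs$ and every interacting pair not inside a cluster of $\beta$ has $r_{ij}\ge s/C$. To find $\beta$, pick a point of the cell. In case (a) it has $\ell_k>s/4$. We take the components at $r=s/4$, and for $A=H_\alpha$ their common refinement with $\alpha$. In case (b) it has $|x^\alpha|>s/4$. We join the pairs inside $\alpha$ with $r_{ij}\le s/C$, which for large $C$ gives a partition strictly finer than $\alpha$. For small $\epsilon$ these separations persist over the cell, up to a factor of two.

Let $A_0$ be $A$ without the trap, and let $Z$ be the complement of $X^\beta$ in $Y$. Since $|V|\le v/r^2$, on the cell we have
\begin{equation}
A_0\ge H^\beta-\tfrac12\Delta_Z-C/s^2\ge\Eth-C/s^2 .
\label{celllow}
\end{equation}
For $s,K\ge1$, let $\nu_\beta(s,K)$ be the number of Dirichlet eigenvalues of $H^\beta$ below $\Eth+K/s^2$ in the ball $|x^\beta|<s$. The cell lies in a product of balls of radius $Cs$ in $X^\beta$ and $Z$. Both $H^\beta-\Eth$ and $-\Delta_Z$ are nonnegative. The cell thus holds at most $CK^q\nu_\beta(Cs,CK)$ eigenvalues of $A_0$ below $\Eth+K/s^2$. For the remaining bounded scales, the bound $A_0\ge\Eth-C/s^2$ and a count $CK^q$ follow directly, because $V$ is bounded and $\Eth\le0$.

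We now bound $\nu_\alpha$ by induction on the rank. For rank zero, $\nu_\alpha\le1$. For higher rank we use case (b). The ball of radius $s$ meets only scales $s'\le4s$, and at most $C$ cells of each scale. For these cells $K/s^2\le16K/s'^2$, and their partitions have lower rank. Summing over them gives $\nu_\alpha(s,K)\le C[K(1+\ln s)]^q$. Consequently, in both cases, every cell holds at most
\begin{equation}
C\,[K(1+\ln s)]^q
\label{cell}
\end{equation}
eigenvalues of $A_0$ below $\Eth+K/s^2$. This bound is insensitive to resonances in the subsystems.

Case (b) also controls the clusters when ${\rm rank}\,\alpha=k$. Write $y=x^\alpha$. Eqs.~(\ref{ims}) and (\ref{celllow}) give $H^\alpha\ge\Eth-C/(1+|y|)^2$. Only scales $s\le C/\sqrt B$ contribute eigenvalues below $\Eth-B$, so there are at most $C\ln^q(2+1/B)$ of them. Let $\Eth-B_{\alpha j}$, $j=1,2,\dots$, be the eigenvalues below $\Eth$ for functions symmetric within each cluster, in increasing order and with degeneracy. Then
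\begin{equation}
j\le C\ln^q(2+1/B_{\alpha j}),\qquad \sum_j jB_{\alpha j}\le C .
\label{sum}
\end{equation}

For a normalized eigenfunction $\psi_j$ and $h=\min(|y|,r)$, the IMS identity gives
\[
B_{\alpha j}\|h\psi_j\|^2-C\le\langle h\psi_j|H^\alpha-\Eth+B_{\alpha j}|h\psi_j\rangle\le\tfrac12 .
\]
Letting $r\to\infty$ yields $\|y\psi_j\|^2\le C/B_{\alpha j}$. Hence $\langle y^2\rangle\le Cj/B_{\alpha j}$ on the span of the first $j$ eigenfunctions. The eigenvalues $e_{\alpha j}$ of the trapped operator $H^\alpha+\frac12\omega^2y^2$ therefore obey
\begin{equation}
0\le e_{\alpha j}-(\Eth-B_{\alpha j})\le Cj\omega^2/B_{\alpha j}.
\label{shift}
\end{equation}
If there are only finitely many $B_{\alpha j}$, all further $e_{\alpha j}$ are at least $\Eth$.

\paragraph*{Cluster channels.}

Choose $L\ge1$ and define
\begin{equation}
t=\frac{\ell_{k+1}}{L+\ell_k}.
\end{equation}
Where $t>1$, the components at $r=\ell_k$ form a locally constant partition of rank exactly $k$, with clusters more than $L$ apart. This region is thus a disjoint union of open sets $\Omega_\alpha$, one for each $\alpha$ of rank $k$. We call $t\le3$ the \emph{collision region}.

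We first show that the collision region holds few states. In case (a), consider $A-\Eth-K/u^2$ on invariant functions supported there. By eq.~(\ref{celllow}), a cell contributes only if it meets the region and contains a point with
\[
\rho\le\rho_s\equiv C\sqrt K/(\omega s).
\]
Since $s/2\le u\le1+\sqrt2\rho$, this requires $s\le C\rho_s$. At most $C\ln(K/\omega)$ scales therefore occur.

The center $z$ of such a cell has $\rho\le C\rho_s$ and $\ell_{k+1}\le CLs$. By eq.~(\ref{forest}) there is a partition $\gamma$ of rank $k+1$ with $|z^\gamma|\le CLs$ and $|z_\gamma|\le C\rho_s$. An element of $\mathcal G$ brings the $n-1$ vectors $z_\gamma$ into a subspace of dimension $D_{n-1}$. The rotated centers are still $\epsilon s$ apart, so their number is at most $CL^{3k+3}(\rho_s/s)^{D_{n-1}}$. We multiply by eq.~(\ref{cell}) and sum over the scales. For $K=C\Lambda^2$, the number of negative directions is then at most
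\begin{equation}
R=C\,L^{3k+3}\Lambda^q\,\omega^{-D_{n-1}} .
\label{R}
\end{equation}

Next we separate the two regions with a cutoff that places nearly all the localization error in the collision region. The idea of such asymmetric cutoffs is due to Vugalter and Zhislin \cite{vug84}. Let $\kappa=p\Lambda$ and
\begin{equation}
\theta(t)=\frac\pi2\,\frac{\sinh[\kappa(3-t)]}{\sinh\kappa},\qquad 2\le t\le3,
\end{equation}
with $\theta=\pi/2$ for $t\le2$ and $\theta=0$ for $t\ge3$. For $2<t<3$ we have $|\nabla t|\le C/u$ and
\[
\theta'^2=\kappa^2\theta^2+\Big(\frac{\pi\kappa}{2\sinh\kappa}\Big)^2\le C\kappa^2\sin^2\theta+C\omega^p .
\]
The localization error $\frac12|\nabla\theta|^2$ is therefore at most $Ku^{-2}\sin^2\theta+C\omega^p\cos^2\theta$, with $K=C\Lambda^2$. The functions $\psi_1=\psi\cos\theta$ and $\psi_2=\psi\sin\theta$ have the same symmetry as $\psi$. For $E\le\Eth$,
\begin{align}
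\langle\psi|A-E|\psi\rangle\ge{}&\langle\psi_1|A-E-C\omega^p|\psi_1\rangle\nonumber\\
&+\langle\psi_2|A-\Eth-K/u^2|\psi_2\rangle .
\label{split}
\end{align}
The second term has at most $R$ negative directions. The first involves only the regions $\Omega_\alpha$.

Let $\cN^D_\alpha$ be the count $\cN_\alpha$ restricted to functions that vanish outside $\Omega_\alpha$. Put $\delta=C[\omega^p+\tau(L)]$ and assume $\delta\le\omega$. A bosonic function on the union of the $\Omega_\alpha$ is determined by its restriction to one $\Omega_\alpha$ for each list of cluster sizes. This restriction can be any function invariant under the permutations that preserve $\alpha$. Moreover, $|H-H_\alpha|\le C\tau(L)$ on $\Omega_\alpha$. The variational principle and eq.~(\ref{split}) with $A=H$ now give
\begin{equation}
\sum_\alpha\cN^D_\alpha(E-\delta)\le\cN(E)\le\sum_\alpha\cN^D_\alpha(E+\delta)+R .
\label{c1}
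\end{equation}

We apply the same argument to $A=H_\alpha$. On $\Omega_{\alpha'}$ with $\alpha'\ne\alpha$ we have $H_\alpha\ge H_\beta-C\tau(L)$, where $\beta$ is the common refinement of $\alpha$ and $\alpha'$. It has rank below $k$, and thus at least three clusters. The zero-point motion then gives $H_\beta\ge\Eth+3\omega$, so these regions contribute nothing. Hence
\begin{equation}
\cN^D_\alpha(E)\le\cN_\alpha(E)\le\cN^D_\alpha(E+\delta)+R ,
\label{c2}
\end{equation}
where the left inequality holds for every $E$. Combining eqs.~(\ref{c1}) and (\ref{c2}) and enlarging $C$ proves the following.

\emph{Counting theorem. Let $1\le k\le N-2$ and $L\ge1$, and suppose that $\delta=C[\omega^p+\tau(L)]\le\omega$. For all $E\le\Eth$, and both for all states and for $J=0$,}
\begin{equation}
S(E-\delta)-R\le\cN(E)\le S(E+\delta)+R ,
\label{thm}
\end{equation}
\emph{with $R$ given by eq.~(\ref{R}).}

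From here on the constants may also depend on the decay of $V$. For exponential or faster decay we take $L=C\Lambda$, which gives
\begin{equation}
\delta=O(\omega^p),\qquad R=O(\Lambda^q\omega^{-D_{n-1}}).
\label{exp}
\end{equation}
For $V=O(r^{-\sigma})$ with $\sigma>3(k+1)/2$ we take $L=\omega^{-1/\sigma'}$, where $3(k+1)/2<\sigma'<\sigma$. When all states are counted, both choices give $\delta=o(\omega)$ and $R=o(\omega^{1-d})$.

It remains to evaluate $S$, which we do first for all states. The levels of $H_\alpha$ are $e_{\alpha j}+\omega(M+d/2)$ with $M=0,1,\dots$. There are $\binom{M+d}{d}$ oscillator states with at most $M$ quanta. We must project on the states invariant under the $w_\alpha$ exchanges of clusters of equal size. The trace of an exchange $P$ over these oscillator states is the coefficient of $z^M$ in $[(1-z)\det(1-zP)]^{-1}$. For $P\ne1$ the subspace of $X_\alpha$ fixed by $P$ has dimension at most $d-3$. All poles are then roots of unity of order at most $d$ as poles, and the trace is $O((M+1)^{d-1})$. The trace of $P$ on an internal eigenspace is bounded by its dimension.

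Level $j$ therefore contributes $x_j^d/(w_\alpha d!)+O(x_j^{d-1})$ to $S(E\pm\delta)$ if $x_j\equiv(E\pm\delta-e_{\alpha j})/\omega$ exceeds $d/2$, and nothing otherwise. Only levels with $B_{\alpha j}>\omega/2$ can contribute. For these, eq.~(\ref{shift}) shows that $x_j$ differs from $(E-\Eth+B_{\alpha j})/\omega$ by at most $Cj$, and both numbers are below $3B_{\alpha j}/\omega$. The total error is thus at most $C\omega^{1-d}\sum_jjB_{\alpha j}^{d-1}$, which eq.~(\ref{sum}) controls. Uniformly in $E\le\Eth$ we obtain
\begin{equation}
\cN(E)=\sum_{\alpha,j}\frac{(E-\Eth+B_{\alpha j})_+^d}{w_\alpha\,d!\;\omega^d}+O(\omega^{1-d}).
\label{weyl}
\end{equation}

If the smallest bound cluster has $N_0<N$ particles, we take $k=N_0-1$, for which $\Eth=0$. Only the partition with one such cluster contributes, and
\begin{equation}
N_E\propto(b_{\rm t}/b)^{6(N-N_0)} .
\end{equation}
A logarithmic count is therefore impossible as soon as any proper subsystem is bound.

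\paragraph*{Large scattering length.}

Let $V$ now decay exponentially or faster, and let the two-body hamiltonian be nonnegative with a zero-energy resonance. Three particles then have a negative eigenvalue \cite{yaf74}. The lowest state is nodeless and hence bosonic, so $B_1>0$. We take $k=2$, for which $\Eth=0$, $n=N-3$, and $d=3N-9$.

Two kinds of partition have rank two. The one with two pairs has $H_\alpha\ge d\omega/2$ and does not contribute. The other has one trimer and $n$ atoms, with $w_\alpha=n!$. We drop the index $\alpha$. Eq.~(\ref{weyl}) at $E=0$ is then the announced eq.~(\ref{main}). That formula holds as well for van der Waals tails, since $\sigma>9/2$ suffices, and for finite scattering lengths whenever a trimer but no dimer is bound.

The counting theorem also locates the levels. The ideal mixture has the energies
\begin{equation}
E_{jM}=e_j+\omega(M+d/2),
\end{equation}
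where $e_j$ are the trapped trimer levels. The permutations of the atoms act on $X_\alpha$ as on $n$ independent vectors. The degeneracy $G_M$ is therefore the number of states of $n$ ideal trapped bosons with $M$ quanta, and $G_M\ge M^{d-1}/[n!\,(d-1)!]$.

Let $I_{jM}$ be the closed interval of half-width $2\delta$ around $E_{jM}$. If it lies below zero, eq.~(\ref{thm}) at its two ends shows that it contains at least
\begin{equation}
G_M-O(\Lambda^q\omega^{3-d})
\label{mult}
\end{equation}
exact eigenvalues. In the same way, each gap between these intervals contains at most $2R$ negative eigenvalues. By eqs.~(\ref{sum}) and (\ref{shift}), at most $C/\omega$ intervals reach below zero. The gaps thus hold $O(\Lambda^q\omega^{2-d})$ eigenvalues in total. Comparison with eq.~(\ref{main}) gives our second result:

\emph{For every $p$, all but a fraction $O(\omega^2\Lambda^q)$ of the negative eigenvalues of $H$ lie within $O(\omega^p)$ of an energy $E_{jM}$.}

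The remainders are sharp in the following sense. For $M\sim1/\omega$, eq.~(\ref{mult}) makes $\cN$ rise by at least a constant times $\omega^{1-d}$ within $4\delta$. The error in eq.~(\ref{weyl}) therefore cannot be improved uniformly in $E$. Suppose further that $N\ge5$ and that a tetramer lies below the lowest trimer, as found numerically \cite{ham07}. At energies between the two, $S$ vanishes, while eq.~(\ref{weyl}) with $k=3$ shows that $\cN$ is of order $\omega^{3-d}$. Then $R$ is optimal up to logarithms. For $N=4$, $R$ is itself only a power of $\Lambda$.

We turn to $J=0$. A trimer multiplet of angular momentum $J'$ must be coupled to an oscillator multiplet with the same $J'$. For $N=4$, the number of such oscillator multiplets with at most $M$ quanta is $M/2+O(J'+1)$, and never more than $M/2+1$. For $N\ge5$, Molien's formula gives the generating function for exactly $M$ quanta,
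\[
F(z)=\frac1{n!}\sum_{P}\int_0^\pi\!\frac{d\varphi}{\pi}\,
\frac{(1-\cos\varphi)\,\chi_{J'}(\varphi)}{\prod_c(1-z^c)\,|1-z^ce^{ic\varphi}|^2}.
\]
Here $c$ runs over the cycle lengths of the permutation $P$ of the $n$ atoms, and the character obeys $|\chi_{J'}|\le\chi_{J'}(0)=2J'+1$.

Let $\zeta=1-z\downarrow0$. For $P=1$, the substitution $\varphi=\zeta x$ gives the leading term
\[
\frac{2J'+1}{2\pi\,n!}\;\zeta^{3-3n}\int_0^\infty\frac{x^2\,dx}{(1+x^2)^n}.
\]
A permutation with $l<n$ cycles contributes $O(\zeta^{-l}+\zeta^{3-3l})$ near $\varphi=0$. Near any other angle only $l'\le\min(n/2,n-l)$ cycles give singular factors. The contribution there is $O(\zeta^{-l}+\zeta^{1-l-2l'})$, with $l+2l'-1\le3n/2-1$. All these terms are of lower order.

By Karamata's Tauberian theorem \cite{fel71}, there are then $(2J'+1)c_nM^{3n-3}[1+o(1)]$ multiplets with at most $M$ quanta, where
\begin{equation}
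c_n=\frac{\Gamma(n-\frac32)}{8\sqrt\pi\,(n-1)!\,n!\,(3n-3)!}.
\end{equation}
The same number is at most $z^{-M}F(z)$. Taking $\zeta=1/(M+2)$ bounds it by $C(2J'+1)(M+1)^{3n-3}$ for all $J'$ and $M$. Eq.~(\ref{shift}) holds for each $J'$ separately, and eq.~(\ref{sum}) permits dominated convergence in the sum over trimers. Since $R=o(\omega^{-D_n})$, the counting theorem yields
\begin{equation}
N_E^{J=0}\simeq\begin{cases}
\sum'_jB_j/(2\hbar\omega),&N=4,\\[3pt]
c_{N-3}\sum_j(B_j/\hbar\omega)^{3N-12},&N\ge5 .
\end{cases}
\label{J0}
\end{equation}
The prime means that each multiplet is counted once, and $\simeq$ means that the ratio tends to one. Even in this sector the count grows as $b_{\rm t}^2$ for $N=4$ and as $b_{\rm t}^{6(N-4)}$ for $N\ge5$.

As an illustration we use the potential of \cite{sor02}, $V=-2.684\,e^{-r^2}$, and the trap $b_{\rm t}/b=1442$. The trial function $e^{-\rho^2/2}$ for three particles has energy $3/2-2.684/\sqrt3<-0.049$, so $B_1/\hbar\omega>10^5$. For $N=4$, the leading term of eq.~(\ref{main}) then exceeds $10^{14}$, and that of eq.~(\ref{J0}) exceeds $5\times10^4$. For $N=5$, where $c_2=1/96$, the latter exceeds $10^{13}$. The calculation in \cite{sor02} gave 30 states for $N=20$. Our figures are values of the leading terms only, as we have not evaluated the constants in the remainders.

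Efimov scaling survives in the thresholds. By eq.~(\ref{weyl}), the $d$th derivative of $\lim_{\omega\to0}\omega^d\cN(E)$ jumps precisely at the trimer energies $-B_j$, for every $N$. The family $E_{jM}$ begins below zero if $B_j>C\omega\Lambda^q$, and does not if $B_j<\omega$. According to Efimov's law, $(s_0/2\pi)\ln(1/B)[1+o(1)]$ trimers are bound by more than $B$, with $s_0\approx1.006$ \cite{efi70,sob93}. The number of families in $S$ is therefore $(s_0/\pi)\ln(b_{\rm t}/b)[1+o(1)]$. This has the form of the estimate in \cite{sor02}, but it counts families of levels, and $s_0$ replaces the $N$-dependent $\xi$.

\paragraph*{Conclusions.}

We have compared the full spectrum of trapped bosons with that of an ideal mixture of clusters. At infinite scattering length, the negative-energy states of $N\ge4$ bosons form narrow, highly degenerate multiplets built on the Efimov trimers. Their number follows the power laws (\ref{main}) and (\ref{J0}). The results hold for fixed $N$ in the limit of a wide trap, and we make no claim of uniformity in $N$. They do not exclude the pair-correlated states of \cite{sor02,tho08} as metastable structures. They do show that such states account for a vanishing fraction of the spectrum, and they identify the levels among which these states are embedded.

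\end{document}
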